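\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{framework}{Framework}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{{\bf n}}
\newcommand{\R}{{\bf R}}
\newcommand{\x}{{\bf x}}
\newcommand{\one}{{\bf 1}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\MI}{{\cal I}}

\begin{document}

\title{Optimal Query Bounds for Verifying Hash-Based Commitments, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center} Abbreviated Title: Verifying Hash-Based Commitments
\end{center}

\begin{abstract}
A Merkle tree commits to $n$ bits with a string of $\ell$ bits, and each bit can later be verified with about $\log_\theta(n/\ell)$ calls to a hash function having $\theta$-bit inputs. Christ, Korten, Malkin, Mazor and Patel [\ref{ckmmp}] proved that in the random oracle model this order is optimal for deterministic verifiers.

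We settle the question for verifiers that toss coins, interact with the prover, or make quantum queries. If a classical verifier makes $k$ queries and accepts honest openings with probability $a$, then a forger making polynomially many queries has a false opening accepted with probability at least
$$a-(1+o(1))\,\frac{k}{\log_\theta(n/\ell)}$$
when $\log n=\theta^{o(1)}$ and $n\ge \ell\theta^3$. Checking $k$ random levels of a Merkle tree is therefore asymptotically optimal. For a quantum verifier with constant error the optimal order is $\sqrt{\log_\theta(n/\ell)}$. We also show that opening $q$ positions with $\lambda$ bits of security takes
$$\Omega\left(\frac{\min(q\log n,\lambda)}{\log\theta}\right)$$
queries, which is sharp for $\theta\ge\lambda^{1+\delta}$ and is new even for deterministic verifiers.

The proofs use a resampling inequality for query algorithms, in which non-negative weights take the place of the disjoint sets of the van den Berg-Kesten-Reimer inequality. Applications include accumulators and polynomial commitments.
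\end{abstract}

\section{Introduction}

Let ${\cal Y}$ be a set of at most $2^\theta$ points, and let $\R=(R_y)_{y\in{\cal Y}}$ have independent coordinates, each taking finitely many values. We call $\R$ the {\em oracle}, and the reading of one coordinate a {\em query}. When the coordinates are uniform bit strings this is the random oracle model of a hash function with $\theta$-bit inputs. Algorithms are charged only for their queries. For $\x\in\{0,1\}^n$ and $I=(i_1,\ldots,i_q)\in\N^q$, where $\N=\{1,\ldots,n\}$, write $\x_I=(x_{i_1},\ldots,x_{i_q})$.

A {\em commitment scheme} has two stages. First a committer, holding a message $\x$ and coins $r$, queries the oracle and outputs $c\in\{0,1\}^\ell$. Later, in an {\em opening}, a prover tries to convince a verifier that $\x_I=v$. The verifier holds $c$, $I$ and $v$, and makes at most $k$ queries. The opening is {\em honest} if $I$ is uniform on $\N^q$, $v=\x_I$, and the prover follows the scheme. The {\em completeness} $a$ is the probability that an honest opening of a uniform message is accepted.

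A {\em forger} is given the $\x$ and $r$ of an honest commitment to a uniform message. It makes at most $T$ queries, chooses $I$ and $v\ne\x_I$, and takes the place of the prover. Let
$$
\sigma(T)=\sup_{\rm forgers}P(\mbox{the verifier accepts}).
$$
Asking that $\sigma(T)$ be small is a weak requirement, as the forger may not tamper with $c$. Under perfect completeness it follows from the usual binding property, that no commitment can be opened in two ways; for imperfect completeness see Remark \ref{binding}.

A scheme with $q=1$ is called a vector commitment, and the standard example is the tree of Merkle [\ref{merkle}]. Whether a hash function allows a vector commitment with a faster verifier is an old question; see [\ref{ckmmp}], where it is quoted in the form posed by Fenzi. Tamassia and Triandopoulos [\ref{tt}] gave a negative answer for schemes that hash along a directed acyclic graph. The strongest result to date is the following one of Christ, Korten, Malkin, Mazor and Patel [\ref{ckmmp}].

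\begin{theorem}
\label{det}
Fix $\epsilon<1$. In the random oracle model, a secure vector commitment with $\ell=O(n^\epsilon)$ and a deterministic verifier has $k=\Omega(\log_\theta n)$, once $n$ is large enough relative to the security parameter.
\end{theorem}

Theorem \ref{det} leaves open what a verifier gains by tossing coins. One which checks a single random level of a Merkle path makes one query, but seldom catches a forger. By analogy with probabilistically checkable proofs, one might hope for a redundant scheme in which every forgery spoils a constant fraction of the checks, so that $O(1)$ queries suffice. Derandomizing such a verifier by repetition would multiply $k$ by more than the bound to be proved. Theorem \ref{det} also does not say how the cost grows when many positions are opened together, as they are in succinct arguments.

Here we answer both questions. The lower bounds are Theorems \ref{main} and \ref{small}, and the inequality behind them is Theorem \ref{resample}. Section \ref{appl} gives matching schemes and applications, and Section \ref{proofs} the proofs. Section \ref{dp} contains a related bound on finding disjoint solutions, and two facts on entropy are proved in Section \ref{appendix}.

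Throughout, $\theta,\ell,k$ and $Q$ are positive integers, and the coins of a scheme range over finite sets. We work in one of two frameworks.

\begin{framework}
\label{I}
All algorithms are classical. An opening is an interactive protocol of any finite length, in which the verifier may use private coins. The honest prover continues from the committer's state, its coins are part of $r$, and the two together make at most $Q$ queries.
\end{framework}

\begin{framework}
\label{II}
The committer is classical, makes at most $Q$ queries, and prepares a string $\pi_I$ for each $I$. An opening consists of sending one string, which in an honest opening is $\pi_I$. The verifier and the forger may make quantum queries.
\end{framework}

Our first bound concerns errors of constant size.

\begin{theorem}
\label{main}
Let $L$ and $b$ be positive integers with $n\ge b\ell(2b\theta)^{L-1}$, and let $T=4nQ(Q+k)$.
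\begin{enumerate}
\item Under Framework \ref{I},
$$
\sigma(T)\ge a-\frac kL-\frac{8k}{\sqrt b}. \eqno{(a)}
$$
\item Under Framework \ref{II},
$$
\sigma(T)\ge a-2k\left(\frac1L+\frac3{\sqrt b}\right)^{1/2}-\frac2{\sqrt b}. \eqno{(b)}
$$
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{gap}
Let $\Lambda=\log_\theta(n/\ell)$ and $\gamma=a-\sigma(4nQ(Q+k))$. As $\theta\to\infty$ with $\ell\theta^3\le n\le2^\theta$, we have $k=\Omega(\gamma\Lambda)$ under Framework \ref{I} and $k=\Omega(\gamma\sqrt\Lambda)$ under Framework \ref{II}. If also $\log n=\theta^{o(1)}$, then $k\ge(1-o(1))\gamma\Lambda$ under Framework \ref{I}.
\end{corollary}

The second bound concerns very small errors. It says that for short commitments each query buys at most $O(\log\theta)$ bits of soundness, unless $k$ is large enough to check $q$ Merkle paths.

\begin{theorem}
\label{small}
Under Framework \ref{I}, with $a>0$, let
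$$
M=2^{13}k\,(\ell+k(\theta+1))/a \quad\mbox{and}\quad T=M^{2k+4}Q(Q+k).
$$
If $(n/(qM))^q\ge4M^k/a$, then
$$
\sigma(T)\ge\frac{a^2}{40}\,(2M)^{-k}. \eqno{(c)}
$$
If the prover makes no queries during an opening, then $(c)$ holds with $T=2(Q+k)$.
\end{theorem}

Note that the right hand side of $(c)$ does not involve $Q$. Say that a scheme has {\em $\lambda$ bits of security} if $\sigma(T)\le(T+Q+k)^22^{-\lambda}$ for all $T$.

\begin{corollary}
\label{batch}
Under Framework \ref{I}, suppose that $a\ge1/2$, $\ell\le\theta$, $\lambda\le\theta$, $n\ge\theta^8$ and $Q\le2^{\lambda/8}$. Then as $\theta\to\infty$, every scheme with $\lambda$ bits of security has
$$
k=\Omega\left(\frac{\min(q\log n,\lambda)}{\log\theta}\right).
$$
\end{corollary}

Examples \ref{spot} and \ref{coded} show that both corollaries are sharp, within the following limits. When $\theta=O(\lambda)$, a factor of order $\log\lambda$ separates Corollary \ref{batch} from our examples. We do not treat quantum committers, or verifiers holding a secret key. Nor do we bound the verifier of a succinct argument for general statements, for which see Chiesa and Yogev [\ref{cy}] and Haitner, Nukrai and Yogev [\ref{hny}].

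The main tool of [\ref{ckmmp}] is a computational analog of the inequality of van den Berg and Kesten [\ref{vbk}] and Reimer [\ref{reim}]. It bounds the probability of finding many solutions that occupy disjoint sets of points. The queries of a randomized verifier need not lie in any small set, so we need an inequality for functions instead. Below, $H$ denotes entropy, with natural logarithms.

\begin{theorem}
\label{resample}
Let $\omega$ be independent of $\R$, and let ${\sf A}$ be a deterministic algorithm which on input $\omega$ makes at most $Q_0$ queries. Let $Z$ have any joint distribution with $(\omega,\R)$, and let $K=K(Z)$ be a set of at most $m$ points. Assume $\omega$ and $Z$ take finitely many values. Then with $\xi$ a sequence of uniform variables independent of $(Z,\omega,\R)$, there are functions $\omega'$ and $\R'$ of $(Z,\R,\xi)$ with the following properties.
\begin{enumerate}
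\item[(i)] $(Z,\omega',\R')$ has the same law as $(Z,\omega,\R)$, and $\R'$ agrees with $\R$ on $K$.
\item[(ii)] From $Z$ and $\xi$, with at most $m+Q_0$ queries to $\R$, one can compute $\omega'$ and the run of ${\sf A}$ on input $\omega'$ with oracle $\R'$.
\item[(iii)] With $\Gamma=\{y:R_y\ne R'_y\}$, all non-negative functions $w_y$ of $(Z,\omega',\R')$ satisfy
\begin{equation}
\label{weighted}
E\Big\{\sum_{y\in\Gamma}w_y\Big\}\le4\Big(H(Z)\,E\Big\{\sum_yw_y^2\Big\}\Big)^{1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

Disjointness is a special case: if $w$ is the average of the indicators of $t$ disjoint sets of size $k$, then $\sum_yw_y^2=k/t$. Our forger takes $Z$ to be the commitment together with some points that the verifier is likely to read. Resampling gives a second message with the same commitment under an oracle $\R'$, and (\ref{weighted}) limits the verifier's chance of noticing that $\R'$ is not the true oracle.

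Several of the ingredients are known. The coupling behind (\ref{weighted}) is that of Marton [\ref{marton}], and query-efficient forms of concentration for the Hamming distance are due to Etesami, Mahloujifar and Mahmoody [\ref{emm}]. Resampling a party's view given public information goes back to Impagliazzo and Rudich [\ref{ir}]; see also Barak and Mahmoody [\ref{bm}]. Sets of points growing by a factor of about $\theta$ per round appear in the compression argument of [\ref{ckmmp}]. The decomposition in Lemma \ref{peel} is a spread approximation in the sense of Kupavskii and Zakharov [\ref{kz}], following Alweiss, Lovett, Wu and Zhang [\ref{alwz}].

\section{Applications}
\label{appl}

In the first two examples the oracle maps $\theta$ bits to $s$ uniform bits, and $B=\lfloor\theta/s\rfloor\ge2$. An algorithm making $T$ classical queries finds a collision, that is, two points with the same value, with probability at most $T^22^{-s}$.

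\begin{example}
\label{spot}
\textbf{Spot Checks on a Merkle Tree}
Let $q=1$ and $\ell\ge s$. Cut $\x$ into blocks of $s$ bits, replace each group of $B$ consecutive blocks by its hash, and repeat. After $D=\lceil\log_B(2n/\ell)\rceil$ rounds at most $\ell$ bits remain, and these form $c$.

To open position $i$ the prover sends the $D$ oracle inputs on the path from $i$ to $c$. The verifier checks that the first input contains the claimed bit. It then picks $k\le D$ levels at random, and checks for each that the hash of the input appears in its place in the next input, or in $c$. Completeness is perfect. If the claim is false and all $D$ levels would pass, then comparison with the honest path yields a collision. Hence
$$
\sigma(T)\le1-\frac kD+(T+Q+D)^22^{-s}.
$$

Suppose $\log n=\theta^{o(1)}$ and take $s=\lceil\log^2n\rceil$. The last term is then negligible for $T$ polynomial in $n$, and $D=(1+o(1))\Lambda+O(1)$, which matches Corollary \ref{gap} as $\Lambda\to\infty$. The agreement extends to bounded depth. Let $n=\theta^{d_1}$ and $\ell=\theta^{d_0}$, for constants $d_1>d_0>0$ whose difference is not an integer. For large $\theta$ we have $D=\lceil d_1-d_0\rceil$, and Theorem \ref{main} applies with $L=D$ and $b$ a small power of $\theta$. So among perfectly complete classical schemes with $k\le D$ and polynomial $Q$, the smallest possible forging probability is $1-k/D+o(1)$.

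A quantum verifier can search the $D$ levels for a failed check. If there is one, $O(\sqrt D)$ queries find it with probability at least $1/2$, by [\ref{bbht}]. Since $T$ quantum queries find a collision with probability $O(T^32^{-s})$, by [\ref{zh}], the order $\sqrt\Lambda$ in Corollary \ref{gap} is attained for constant $\gamma\le 1/3$.
\end{example}

\begin{example}
\label{coded}
\textbf{Opening Many Positions}
Fix $\delta>0$, and let $\theta\ge\lambda^{1+\delta}$, $\theta^8\le n\le2^{\lambda/20}$ and $\ell=s=\lambda+1$. Then $\log B=\Omega(\log\theta)$. Checking all levels of $q$ Merkle paths gives $\lambda$ bits of security with $O(q\log n/\log\theta)$ queries.

For large $q$ it is better to encode first, as in Kilian [\ref{kil}]. Take a field $\mathbb F$ with $n^2\le|\mathbb F|<2n^2$, and let $p_{\x}$ be the polynomial of degree less than $n$ whose coefficients are the bits of $\x$. Commit by a Merkle tree to the values of $p_{\x}$ on $\mathbb F$, one in each block. To open, the prover sends a whole message $\tilde\x$ with $\tilde\x_I=v$. The verifier names $j=\lceil(\lambda+1)/\log_2n\rceil$ random field elements, receives their paths, and checks them in full against $p_{\tilde\x}$. Two distinct polynomials agree at all $j$ elements with probability at most $n^{-j}$, so
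$$
\sigma(T)\le2^{-\lambda-1}+(T+Q+k)^22^{-\lambda-1}.
$$
Here $Q=O(n^2)$ and $k=O(j\log n/\log\theta)=O(\lambda/\log\theta)$. Together the two schemes show that in this range the optimal number of queries has the order given in Corollary \ref{batch}.
\end{example}

\begin{example}
\textbf{Accumulators and Polynomial Commitments}
An accumulator commits to a set and proves membership in it. Applied to the set $\{(i,x_i):i\in\N\}$ it is a scheme with $q=1$, and a forger proves the membership of an element outside an honestly accumulated set. All our bounds therefore hold for accumulators.

A polynomial commitment commits to a polynomial over a field $\mathbb F$, and has a protocol for proving its value at a given element. Suppose the verifier of this protocol makes $k$ queries. We obtain a scheme in Framework \ref{I}, for any $q$, by committing to $p_{\x}$. The prover sends $\tilde\x$ with $\tilde\x_I=v$, the verifier picks $z$ uniformly in $\mathbb F$, and the prover proves that the committed polynomial has the value $p_{\tilde\x}(z)$ at $z$. A forger must send $\tilde\x\ne\x$, and then this claim is false except with probability $n/|\mathbb F|$.

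Under the size conditions of the corollaries, a polynomial commitment with a constant gap between completeness and soundness, and with $n/|\mathbb F|\to0$, thus has $k=\Omega(\log_\theta(n/\ell))$. One with $\lambda$ bits of security and $|\mathbb F|\ge n2^\lambda$ has $k=\Omega(\lambda/\log\theta)$. These bounds hold however long the proofs are, and whether or not the scheme is built from Merkle trees.
\end{example}

\section{Proofs}
\label{proofs}

We write $\KL$ for relative entropy, $\MI$ for mutual information, and $\mu_y$ for the law of $R_y$. We often use the bound
\begin{equation}
\label{calc}
u(1-u)^m\le\frac1{em}\qquad\mbox{for $0\le u\le1$ and $m\ge1$.}
\end{equation}

\subsection{Proof of Theorem \ref{resample}}

Given $(Z,\omega,\R)$, list the points outside $K$ as $y_1,y_2,\ldots$, beginning with those that ${\sf A}$ reads, in the order it first reads them, and continuing in a fixed order. Let
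$$
\Sigma_t=(Z,\R_K,\omega,R_{y_1},\ldots,R_{y_t}),
$$
where $\R_K$ is the restriction of $\R$ to $K$. Then $\Sigma_{t-1}$ determines $y_t$. Let $\alpha(\cdot\,|\,\Sigma_{t-1})$ be the conditional law of $R_{y_t}$. Primes will denote the same objects for $(Z,\omega',\R')$, and sums over $t$ run through the whole list.

Read $\R_K$, set $\R'_K=\R_K$, and draw $\omega'$ from the conditional law of $\omega$ given $(Z,\R_K)$. Now suppose $\Sigma'_{t-1}$, and hence $y'_t$, has been constructed. Let ${\cal F}_{t-1}$ be the sigma algebra generated by $\Sigma'_{t-1}$ and the true values $R_{y'_1},\ldots,R_{y'_{t-1}}$. Put $\alpha_t=\alpha(\cdot\,|\,\Sigma'_{t-1})$, and let $\beta_t$ be the conditional law of $R_{y'_t}$ given ${\cal F}_{t-1}$. Read the value $z=R_{y'_t}$. With probability $\min(1,\alpha_t(z)/\beta_t(z))$ set $R'_{y'_t}=z$, and otherwise draw $R'_{y'_t}$ from the law proportional to $(\alpha_t-\beta_t)^+$. Each random choice uses a new term of $\xi$.

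Given ${\cal F}_{t-1}$, the value $R'_{y'_t}$ has law $\alpha_t$, so (i) follows by induction. Stopping the construction when ${\sf A}$ halts gives (ii).

For (iii), let $e_t$ be the indicator that $y'_t\in\Gamma$, and note that
$$
d_t:=E\{e_t\,|\,{\cal F}_{t-1},\Sigma'_t\}=\left(1-\frac{\beta_t(R'_{y'_t})}{\alpha_t(R'_{y'_t})}\right)^+ .
$$
The conditional law of each later value of $\R'$, given the past, depends only on the primed history. So for a function $W$ of $(Z,\omega',\R')$ we have $E\{W|{\cal F}_t\}=E\{W|\Sigma'_t\}$. As $e_t$ and $d_t$ are ${\cal F}_t$ measurable, it follows that
$$
E\{We_t\}=E\{E(W|\Sigma'_t)\,e_t\}=E\{E(W|\Sigma'_t)\,d_t\}=E\{Wd_t\}.
$$
Take $W=w_{y'_t}$, sum over $t$, and apply the Cauchy-Schwarz inequality. It remains to show that $E\sum_td_t^2\le16H(Z)$.

For $u\ge0$ we have $(1-u)^+\le2|1-\sqrt u|$, and any two laws satisfy $\sum_z(\sqrt{\alpha(z)}-\sqrt{\mu(z)})^2\le\KL(\alpha\|\mu)$. Hence
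\begin{equation}
\label{hell}
E\{d_t^2|{\cal F}_{t-1}\}\le4\sum_z\Big(\sqrt{\alpha_t(z)}-\sqrt{\beta_t(z)}\Big)^2\le8\,\KL(\alpha_t\|\mu_{y'_t})+8\,\KL(\beta_t\|\mu_{y'_t}).
\end{equation}
By (i), and Lemma \ref{chain} with $V=(Z,\omega)$ and the points of $K$ listed first,
$$
E\sum_t\KL(\alpha_t\|\mu_{y'_t})\le\MI(\R;Z,\omega)=\MI(\R;Z\,|\,\omega)\le H(Z).
$$
Next apply Lemma \ref{chain} with $V=(Z,\xi)$, listing $K$ and then $y'_1,y'_2,\ldots$. The law $\beta_t$ is the conditional expectation, given ${\cal F}_{t-1}$, of the law that appears in the lemma at the point $y'_t$. By convexity of relative entropy,
$$
E\sum_t\KL(\beta_t\|\mu_{y'_t})\le\MI(\R;Z,\xi)=\MI(\R;Z)\le H(Z).
$$
Summing (\ref{hell}) over $t$ completes the proof. \qed

\subsection{The Resampled Prover}
\label{prover}

Both forgers are built in the same way. In Framework \ref{I}, let $\omega$ consist of $\x$, $r$, and the positions and verifier's coins for $N$ independent honest openings. Let ${\sf A}$ run the committer and then these $N$ openings, so that $Q_0=Q+N(Q+k)$. Let ${\cal T}$ be the set of points that ${\sf A}$ reads. Let $f_y$ be the probability, given $(\x,r,\R)$, that the prover reads $y$ during an honest opening. As $\sum_yf_y\le Q$, inequality (\ref{calc}) gives
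\begin{equation}
\label{rehearse}
E\sum_{y\notin{\cal T}}f_y^2\le E\sum_yf_y^2(1-f_y)^N\le\frac Q{eN}\qquad\mbox{for $N\ge1$.}
\end{equation}

The variable $Z$ will include $c$, and will be generated from $(\x,r,\R)$ and fresh randomness. Apply Theorem \ref{resample}. By (i) the committer, run on $(\x',r')$ with oracle $\R'$, outputs the same $c$. By (ii) the forger knows $\x'$, $r'$, and the values of $\R'$ on ${\cal T}'$.

Given $I$, the {\em resampled prover} claims the value $\x'_I$. It runs the honest prover for $(\x',r')$, answering its queries from $\R'$ on ${\cal T}'$ and from $\R$ elsewhere. We compare its interaction with the true verifier to the {\em ideal opening}, in which both parties use $\R'$, with the same $I$ and the same coins. Call the ideal opening {\em clean} if the verifier reads no point of $\Gamma$ and the prover reads no point of $\Gamma\setminus{\cal T}'$. In that case the two interactions agree step by step, and have the same outcome.

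In Framework \ref{II} we take $\omega=(\x,r)$ and let ${\sf A}$ be the committer. The resampled prover claims $\x'_I$ and sends $\pi'_I$.

In both frameworks $\x'$ and $\R'$ are functions of $(Z,\R,\xi)$. Since $\x$ is independent of $\R$,
\begin{equation}
\label{info}
\MI(\x;Z,\R,\xi)=\MI(\x;Z\,|\,\R)\le H(Z).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

We may assume that the verifier makes exactly $k$ queries. Given $(\x,r,\R)$, let $g$ be the law of a uniformly chosen one of its queries in an honest opening. For a quantum verifier this means stopping just before that query and measuring the register that holds the point. The forger can sample from $g$ by running an honest opening by itself.

Define $m_0=0$, $h_j=\ell+m_j\theta$ and $m_{j+1}=bh_j$. Then $h_{j+1}\le2b\theta h_j$, so for $j<L$ the hypothesis gives
\begin{equation}
\label{sizes}
m_j\le h_j\le n/b.
\end{equation}
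The function $\psi(m)=E\sum_yg_y(1-g_y)^m$ takes values in $[0,1]$. Hence there is a $j<L$ with $\psi(m_j)-\psi(m_{j+1})\le1/L$. Fix it, and write $m=m_j$, $m^*=m_{j+1}$ and $h=h_j$.

The forger draws $m$ independent points from $g$. Let $K$ be the set of these points, and let $Z$ consist of $c$ and their list. Then $H(Z)\le h\ln2\le h$. The forger resamples as in Section \ref{prover}, with $N=nQ$ in Framework \ref{I}.

\begin{lemma}
\label{window}
The quantity $\kappa=E\sum_{y\in\Gamma}g'_y$ is at most $1/L+3/\sqrt b$.
\end{lemma}

\noindent{\bf Proof:} Let $w_y=g'_y(1-g'_y)^{m^*-m}\one(y\notin K)$. As $\Gamma$ is disjoint from $K$,
$$
\kappa\le E\sum_y\big(g'_y\one(y\notin K)-w_y\big)+E\sum_{y\in\Gamma}w_y.
$$
We have $P(y\notin K|\omega,\R)=(1-g_y)^m$, and by (i) the same holds for the primed variables. So the first term equals $\psi(m)-\psi(m^*)\le1/L$. Likewise, by (\ref{calc}),
$$
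E\sum_yw_y^2=E\sum_yg_y^2(1-g_y)^{2m^*-m}\le\frac1{em^*}=\frac1{ebh}.
$$
By (\ref{weighted}) the second term is at most $4/\sqrt{eb}\le3/\sqrt b$. \qed

\medskip
Let $u_i$ be the probability, given $(Z,\R,\xi)$, that the true verifier accepts the resampled prover when $i_1=i$ and the other entries of $I$ are uniform. Let $\bar u$ be the average of $u_1,\ldots,u_n$. By (i), the ideal opening at a uniform $I$ is accepted with probability $a$.

In Framework \ref{I}, the verifier in the ideal opening reads a point of $\Gamma$ with probability at most $k\kappa$. By (\ref{weighted}) with $w_y=f'_y\one(y\notin{\cal T}')$, together with (\ref{rehearse}) and (\ref{sizes}), the prover reads a point of $\Gamma\setminus{\cal T}'$ with probability at most $4\sqrt{hQ/(eN)}\le3/\sqrt b$. Therefore
\begin{equation}
\label{ubarI}
E\bar u\ge a-k\kappa-3/\sqrt b.
\end{equation}

In Framework \ref{II} we use the hybrid bound of Bennett, Bernstein, Brassard and Vazirani [\ref{bbbv}]. Suppose two oracles differ only on $\Gamma$, and that with one of them the $t$th query of a quantum algorithm would be measured in $\Gamma$ with probability $\epsilon_t$. Then the two acceptance probabilities differ by at most $2\sum_t\sqrt{\epsilon_t}$. Applying this to the run with $\R'$, and using the concavity of the square root,
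\begin{equation}
\label{ubarII}
E\bar u\ge a-2k\sqrt\kappa.
\end{equation}

It remains to make the claim false. Let $\Delta=\{i:x_i\ne x'_i\}$. The forger picks $i_1$ uniformly in $\Delta$ and the other entries uniformly in $\N$, and runs the resampled prover; it gives up if $\Delta$ is empty. Let $\chi=\one(|\Delta|>n/2)$ and $\phi_i=2(u_i-\chi)/n$. Since $0\le u_i\le1$, the conditional probability of success is
\begin{equation}
\label{choose}
\frac1{|\Delta|}\sum_{i\in\Delta}u_i\ \ge\ \frac2n\sum_{i\in\Delta}u_i-\chi\left(\frac{2|\Delta|}n-1\right)=\bar u+\sum_i\phi_i\left(\one(i\in\Delta)-\frac12\right),
\end{equation}
where the left hand side is read as zero for empty $\Delta$. Apply Lemma \ref{bits} with $Y=(Z,\R,\xi,\chi)$. By (\ref{info}) we have $\MI(\x;Y)\le H(Z)+\ln2\le2h$, and $\sum_i\phi_i^2\le4/n$. So the last sum in (\ref{choose}) has expectation at least $-2\sqrt{h/n}\ge-2/\sqrt b$, and the forger succeeds with probability at least $E\bar u-2/\sqrt b$. With Lemma \ref{window}, inequalities (\ref{ubarI}) and (\ref{ubarII}) now give $(a)$ and $(b)$.

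The forger makes at most $Q+n(Q+k)$ queries to obtain $Z$, at most $n+Q+nQ(Q+k)$ to resample, and at most $Q$ in the opening. The total is at most $4nQ(Q+k)$. \qed

\begin{remark}
\label{binding}
The honest opening of the positions chosen by this forger is accepted with probability at least $a-2/\sqrt b$. Indeed, $\x'$ is uniform and is drawn given $(Z,\R_K)$ alone, so
$$
\MI(\x';\x,r,\R,Z)=\MI(\x';Z,\R_K)=\MI(\x;Z,\R_K)\le H(Z).
$$
The argument at (\ref{choose}) thus applies to the honest acceptance probabilities, with the roles of $\x$ and $\x'$ exchanged. In Framework \ref{I}, two conflicting openings are therefore both accepted with probability at least $2a-1-k/L-10k/\sqrt b$.
\end{remark}

\subsection{Proof of Theorem \ref{small}}

Put $h=\ell+k(\theta+1)$ and $p=aM^{-k}/2$. Given $(\x,r,\R)$, the outcome of an honest opening is determined by $I$ and the verifier's coins. Let $\nu$ be their law, ${\cal A}$ the set of accepting outcomes, and $S$ the set of points that the verifier reads.

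\begin{lemma}
\label{peel}
There are disjoint subsets ${\cal E}_1,{\cal E}_2,\ldots$ of ${\cal A}$, of total measure at least $\nu({\cal A})-a/2$, and distinct sets of points $K_1,K_2,\ldots$, such that $K_j\subseteq S$ on ${\cal E}_j$, and
$$
\nu({\cal E}_j)\ge p\qquad\mbox{and}\qquad\nu(y\in S\,|\,{\cal E}_j)\le1/M\quad\mbox{for $y\notin K_j$.}
$$
\end{lemma}

\noindent{\bf Proof:} Let ${\cal A}_1={\cal A}$. As long as $\nu({\cal A}_j)\ge a/2$, choose $K_j$ maximal under inclusion subject to
$$
\nu({\cal A}_j\cap\{K_j\subseteq S\})\ge M^{-|K_j|}\nu({\cal A}_j),
$$
a condition which the empty set satisfies. Let ${\cal E}_j={\cal A}_j\cap\{K_j\subseteq S\}$ and ${\cal A}_{j+1}={\cal A}_j\setminus{\cal E}_j$. Since $|K_j|\le k$ we have $\nu({\cal E}_j)\ge p$, so the process stops. The bound for $y\notin K_j$ follows from maximality. The $K_j$ are distinct because no outcome in ${\cal A}_{j+1}$ has $K_j\subseteq S$. \qed

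\medskip
Fix one such decomposition for each $(\x,r,\R)$, and run one honest opening. Let $G$ be the event that its outcome lies in some ${\cal E}_j$, so that $\tau=P(G)\ge a/2$. On $G$ put $K=K_j$ and $Z=(c,K)$. Otherwise put $K=\emptyset$ and $Z=(c,*)$. As $Z$ has at most $2^\ell((2^\theta+1)^k+1)\le2^h$ values, $H(Z)\le h$.

The forger cannot compute $K$, which depends on the whole oracle. It can, however, run the opening and guess a uniform subset of the resulting $S$. On $G$ the guess is right with conditional probability at least $2^{-k}$. So it suffices to show that a forger who is told $Z$ succeeds on $G$ with probability at least $pa/20$.

This forger resamples as in Section \ref{prover}, with $N=\lceil QM^{2k+4}/2\rceil$. It picks $I$ uniformly, and runs the resampled prover if $\x'_I\ne\x_I$. By (i), on $G$ the decomposition for $(\x',r',\R')$ has a unique class ${\cal E}'$ whose set of points is $K$. Let $\tilde\nu$ be the law of the ideal opening conditioned on ${\cal E}'$. All outcomes in ${\cal E}'$ are accepting, and $\nu({\cal E}')\ge p$. The probability of success on $G$ is therefore at least
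\begin{equation}
\label{target}
p\,E\big\{\one_G\,\tilde\nu(\mbox{the opening is clean and }\x'_I\ne\x_I)\big\}.
\end{equation}
We estimate this expectation in three steps, using $a\le2\tau$.

First let $w_y=\one_G\,\tilde\nu(y\in S)\one(y\notin K)$. By Lemma \ref{peel}, $E\sum_yw_y^2\le\tau k/M$. Hence (\ref{weighted}) gives
\begin{equation}
\label{e1}
E\{\one_G\,\tilde\nu(S\cap\Gamma\ne\emptyset)\}\le4\sqrt{h\tau k/M}=4\sqrt{2^{-13}\tau a}\le\tau/16.
\end{equation}

Next, under $\tilde\nu$ the prover reads $y$ with probability at most $f'_y/p$. By (\ref{weighted}), (\ref{rehearse}) and the choice of $N$,
\begin{equation}
\label{e2}
E\{\one_G\,\tilde\nu(\mbox{the prover reads a point of }\Gamma\setminus{\cal T}')\}\le\frac3p\sqrt{\frac{hQ}N}\le\frac a{32}\le\frac\tau{16}.
\end{equation}

Finally, on $G$ let $J$ be the set of $i\in\N$ which appear in $I$ with $\tilde\nu$ probability more than $1/M$. Then $|J|\le qM$, so by the hypothesis of the theorem
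$$
\tilde\nu(I\in J^q)\le\frac1p\left(\frac{qM}n\right)^q\le\frac12.
$$
Let $\phi_i$ be the $\tilde\nu$ probability that $I$ has an entry outside $J$ and the first such entry is $i$, and put $\phi_i=0$ off $G$. Then $\phi_i\le1/M$, and $\one_G/2\le\sum_i\phi_i\le\one_G$. By (\ref{info}) and Lemma \ref{bits} with $Y=(Z,\R,\xi)$,
\begin{equation}
\label{e3}
E\{\one_G\,\tilde\nu(\x'_I\ne\x_I)\}\ge E\sum_i\phi_i\one(x_i\ne x'_i)\ge\frac\tau4-\sqrt{\frac{h\tau}{2M}}\ge\frac\tau4-\frac\tau{90}.
\end{equation}

Subtracting (\ref{e1}) and (\ref{e2}) from (\ref{e3}), the expectation in (\ref{target}) is at least $\tau/10\ge a/20$. This proves $(c)$, and the forger makes at most $(N+4)(Q+k)\le T$ queries. If the prover makes no queries in an opening, then the left hand side of (\ref{e2}) is zero. We may then take $N=0$, and $2(Q+k)$ queries suffice. \qed

\subsection{Proofs of Corollaries \ref{gap} and \ref{batch}}

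For Corollary \ref{gap}, given $b\le n/\ell$, let $L$ be the largest integer allowed in Theorem \ref{main}. Then
$$
\frac{\log(n/(b\ell))}{\log(2b\theta)}\le L\le\log_2n\le\theta .
$$
With $b=64\theta^2$ we have $L=\Omega(\Lambda)$, while $(a)$ gives $\gamma\le2k/L$ and $(b)$ gives $\gamma\le4k/\sqrt L$. If $\log n=\theta^{o(1)}$, take $b=\lceil\log_2n\rceil^3$ instead. Then $L\ge(1-o(1))\Lambda$, and $(a)$ gives $\gamma\le(1+o(1))k/L$.

For Corollary \ref{batch}, note that a scheme for $q$ positions yields one for fewer positions, in which the verifier adds uniform positions and the prover names their bits. Completeness is unchanged and $\sigma$ does not increase. So we may assume $q\le\lceil\lambda\rceil$, and we may clearly assume $k\le\lambda$. For large $\theta$ we then have $M\le\theta^4$ and $n/(qM)\ge n^{1/3}$.

If the hypothesis of Theorem \ref{small} fails, then $n^{q/3}<8\theta^{4k}$, and $k=\Omega(q\log n/\log\theta)$. If it holds, then comparing $(c)$ with the definition of security gives $2^\lambda\le Q^4\theta^{O(k)}$. As $Q^4\le2^{\lambda/2}$, we obtain $k=\Omega(\lambda/\log\theta)$. \qed

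\section{A disjoint product inequality}
\label{dp}

The coupling of Section \ref{proofs} also sharpens the computational inequality of [\ref{ckmmp}]. Fix a family of {\em solutions}, each an assignment of values to at most $k$ points. An algorithm {\em finds} a solution if it outputs it after reading its points, and the values agree with $\R$. Let $\eta$ be the largest probability with which a solution can be found in $Q$ queries.

The disjoint product lemma of [\ref{ckmmp}] bounds the probability of finding $t$ solutions on disjoint sets of points by $e^{tk}\eta^t$, and that paper shows that a factor of nearly this size can be necessary. The bound gives no information when $\eta\ge e^{-k}$. The following one decays exponentially in $t$ for every $\eta<1$.

\begin{proposition}
If an algorithm making $Q$ queries finds $t$ solutions on disjoint sets of points with probability $\epsilon$, then
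$$
\epsilon\le\left(\eta\,e^{k(1-\eta^{1/k})}\right)^t.
$$
\end{proposition}

\noindent{\bf Proof:} We may assume that $\epsilon>0$, and that the algorithm is deterministic and never repeats a query. Let $\alpha_i$ be the law of the answer to its $i$th query, given the earlier answers and success. Simulate a successful run by reading the true value at each query and coupling it to $\alpha_i$, as in the proof of Theorem \ref{resample}.

Let $z_i$ be the logarithm of the ratio of $\alpha_i$ to the law of the coordinate read, evaluated at the simulated answer. Then $E\sum_iz_i=\ln(1/\epsilon)$, and $e^{-z_i}$ has conditional mean at most 1 given the earlier answers. So the non-negative convex function $\varphi(z)=z-1+e^{-z}$ satisfies $E\sum_i\varphi(z_i)\le\ln(1/\epsilon)$.

Let $W_j$ be the set of queries made at the points of the $j$th simulated solution. Given the simulated run, its answers agree with $\R$ independently, with probabilities $\exp(-z_i^+)$. The simulation makes $Q$ queries and may output its $j$th solution, so by Jensen's inequality
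$$
\ln(1/\eta)\le E\sum_{i\in W_j}z_i^+ .
$$
The $W_j$ are disjoint and have at most $k$ elements, and $\varphi$ is increasing on $[0,\infty)$ with $\varphi(0)=0$. A second use of Jensen's inequality gives
$$
\ln(1/\epsilon)\ge\sum_{j=1}^tE\sum_{i\in W_j}\varphi(z_i^+)\ge tk\,\varphi\left(\frac{\ln(1/\eta)}k\right),
$$
which is the claim. \qed

\section{Appendix on Entropy}
\label{appendix}

The two lemmas below follow from standard properties of relative entropy, for which see [\ref{ct}].

\begin{lemma}
\label{chain}
Let $V$ be a random variable, and list all points of ${\cal Y}$ as $y_1,y_2,\ldots$ in such a way that $y_t$ is determined by $V,R_{y_1},\ldots,R_{y_{t-1}}$. If $\rho_t$ is the conditional law of $R_{y_t}$ given these variables, then
$$
E\sum_t\KL(\rho_t\|\mu_{y_t})=\MI(\R;V).
$$
\end{lemma}

\noindent{\bf Proof:} Given $V$, the density of $\R$ with respect to its unconditional law is $\prod_t\rho_t(R_{y_t})/\mu_{y_t}(R_{y_t})$. Take logarithms and expectations. \qed

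\begin{lemma}
\label{bits}
Let $\x$ be uniform on $\{0,1\}^n$, and let $\x'\in\{0,1\}^n$ and the real numbers $\phi_1,\ldots,\phi_n$ be functions of a random variable $Y$. Then
$$
\left|E\sum_i\phi_i\left(\one(x_i\ne x'_i)-\frac12\right)\right|\le\Big(\frac12\,\MI(\x;Y)\,E\sum_i\phi_i^2\Big)^{1/2}.
$$
\end{lemma}

\noindent{\bf Proof:} Let $\delta_i=P(x_i\ne x'_i|Y)-1/2$. Pinsker's inequality gives $2E\delta_i^2\le\MI(x_i;Y)$, and $\sum_i\MI(x_i;Y)\le\MI(\x;Y)$ because the bits are independent. Now apply the Cauchy-Schwarz inequality to $E\sum_i\phi_i\delta_i$. \qed

\section*{Bibliography}

\begin{enumerate}
\item \label{alwz} Alweiss, R., Lovett, S., Wu, K. and Zhang, J. (2021) Improved bounds for the sunflower lemma. {\em Ann. of Math.} {\bf 194}, 795--815.

\item \label{bm} Barak, B. and Mahmoody, M. (2007) Lower bounds on signatures from symmetric primitives. {\em 48th IEEE Symposium on Foundations of Computer Science}.

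\item \label{bbbv} Bennett, C., Bernstein, E., Brassard, G. and Vazirani, U. (1997) Strengths and weaknesses of quantum computing. {\em SIAM J. Comput.} {\bf 26}, 1510--1523.

\item \label{bbht} Boyer, M., Brassard, G., H{\o}yer, P. and Tapp, A. (1998) Tight bounds on quantum searching. {\em Fortschr. Phys.} {\bf 46}, 493--505.

\item \label{cy} Chiesa, A. and Yogev, E. (2020) Barriers for succinct arguments in the random oracle model. {\em Theory of Cryptography Conference}.

\item \label{ckmmp} Christ, M., Korten, O., Malkin, T., Mazor, N. and Patel, S. (2026) Merkle trees minimize verifier complexity in the ROM. arXiv:2611.33508.

\item \label{ct} Cover, T. and Thomas, J. (2006) Elements of Information Theory, second edition. Wiley, Hoboken, N.J.

\item \label{emm} Etesami, O., Mahloujifar, S. and Mahmoody, M. (2020) Computational concentration of measure: optimal bounds, reductions, and more. {\em ACM-SIAM Symposium on Discrete Algorithms}. arXiv:1907.05401.

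\item \label{hny} Haitner, I., Nukrai, D. and Yogev, E. (2022) Lower bound on SNARGs in the random oracle model. {\em Advances in Cryptology, CRYPTO 2022}.

\item \label{ir} Impagliazzo, R. and Rudich, S. (1989) Limits on the provable consequences of one-way permutations. {\em 21st ACM Symposium on Theory of Computing}, 44--61.

\item \label{kil} Kilian, J. (1992) A note on efficient zero-knowledge proofs and arguments. {\em 24th ACM Symposium on Theory of Computing}, 723--732.

\item \label{kz} Kupavskii, A. and Zakharov, D. (2024) Spread approximations for forbidden intersections problems. {\em Adv. Math.} {\bf 445}.

\item \label{marton} Marton, K. (1996) A measure concentration inequality for contracting Markov chains. {\em Geom. Funct. Anal.} {\bf 6}, 556--571.

\item \label{merkle} Merkle, R. (1988) A digital signature based on a conventional encryption function. {\em Advances in Cryptology, CRYPTO '87}, 369--378.

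\item \label{reim} Reimer, D. (2000) Proof of the van den Berg-Kesten conjecture. {\em Combin. Probab. Comput.} {\bf 9}, 27--32.

\item \label{tt} Tamassia, R. and Triandopoulos, N. (2005) Computational bounds on hierarchical data processing with applications to information security. {\em International Colloquium on Automata, Languages and Programming}.

\item \label{vbk} van den Berg, J. and Kesten, H. (1985) Inequalities with applications to percolation and reliability. {\em J. Appl. Probab.} {\bf 22}, 556--569.

\item \label{zh} Zhandry, M. (2015) A note on the quantum collision and set equality problems. {\em Quantum Inf. Comput.} {\bf 15}, 557--567.
\end{enumerate}

\end{document}
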